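\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ag}{\mathcal A_g}
\newcommand{\TS}{\mathcal{TS}^{\circ}_{n,d}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Superelliptic curves with CM Jacobians]{A short proof of the finiteness of superelliptic curves with CM Jacobians}
\author{Claude}
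\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Lu and Zuo that in each genus $g\geq 8$ only finitely many curves $y^n=F(x)$, with $F$ separable, have a CM Jacobian. Along a Shimura curve the periods are linear in the uniformizing parameter. Comparing this with an elementary bound for the number of differentials that are exact around a cluster of branch points, we find that hardly any degeneration is possible. This settles the case $n\geq4$. For $n=2,3$ only elliptic tails survive, and Miyaoka's inequality excludes them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is a short proof of the following result of K.~Chen, X.~Lu and K.~Zuo \cite[Theorem 1.1]{CLZ}.

\begin{theorem}\label{thm-main}
Let $g\geq 8$. The smooth complex superelliptic curves of genus $g$ whose Jacobians have complex multiplication fall into finitely many isomorphism classes.
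\end{theorem}

\begin{definition}
A curve is \emph{superelliptic of type $(n,d)$}, where $n\geq2$, if it is the smooth projective model of $y^n=F(x)$ for a polynomial $F$ of degree $d$ with distinct roots.
\end{definition}

If $n\mid d$, moving a root to infinity changes the type to $(n,d-1)$. A given genus $g\geq 2$ allows finitely many types, and a type with $d\leq2$ contains a single curve. We therefore fix $(n,d)$, and \emph{assume throughout that $n\nmid d$ and $d\geq3$}.

\subsection{The Coleman-Oort conjecture}
Coleman asked whether only finitely many curves of a given large genus have CM Jacobians. The question becomes geometric through the Andr\'e-Oort conjecture for the moduli space $\Ag$ of principally polarized abelian varieties, proved by Tsimerman. By a Shimura subvariety we mean a special subvariety.

\begin{theorem}[\cite{Ts}]\label{thm-AO}
Every irreducible component of the Zariski closure of a set of CM points in $\Ag$ is a Shimura subvariety.
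\end{theorem}

The Coleman-Oort conjecture predicts that, for large $g$, the general point of a Shimura subvariety of positive dimension is never the Jacobian of a smooth curve. A recent preprint of J.~Chen \cite{Ch} gives a proof for $g\geq1000$. It also obtains $g\leq21$ for Shimura curves whose lift to the moduli space of curves is unramified \cite[Theorem 4.1]{Ch}. We do not use these results.

\subsection{The superelliptic case}
Let $\TS\subset\Ag$ be the constructible set of Jacobians of curves of type $(n,d)$. An irreducible subvariety is \emph{contained generically} in $\TS$ if a non-empty Zariski open subset of it lies there. By Theorem \ref{thm-AO} and Torelli's theorem, Theorem \ref{thm-main} follows from the next two statements.

\begin{theorem}\label{thm-red}
If a Shimura subvariety of positive dimension is contained generically in $\TS$, then so is a Shimura curve.
\end{theorem}

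\begin{theorem}\label{thm-curve}
For $g\geq8$, no Shimura curve is contained generically in $\TS$.
\end{theorem}

Theorem \ref{thm-curve} is due to Moonen \cite{Mo10} for $d=3$, by methods in mixed characteristic, and to Lu and Zuo \cite{LZ} for $n=2$. The type $(9,3)$ gives a Shimura curve in genus $7$, so the bound is sharp \cite{Mo10}. The proof of the general case in \cite{CLZ}, the only one known to us, builds on both results. It proceeds through refined slope inequalities, the construction of a second fibration on the total space, an induction on the prime factors of $n$, and a study of the remaining types. The argument below needs none of these steps, and it includes the cases $d=3$ and $n=2$.

\subsection{Strategy of the proof}
Theorem \ref{thm-red} is proved along the lines of \cite[\S2]{CLZ} and \cite{Mo22}. For Theorem \ref{thm-curve} there are three steps.

\smallskip
(i). Somewhere on the compactified Shimura curve, $k$ roots of $F$ collide. Consider the differentials whose limit vanishes on the part of the curve above this cluster. Since periods are linear in the uniformizing parameter, these differentials remain exact above the cluster on the nearby fibers. This holds for all of them at a cusp, and for a hyperplane of them at an interior point.

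\smallskip
(ii). On the other hand, a non-zero differential $P(x)\,dx/y^i$ with $\deg P\leq k-2$ is never exact above a small cluster of $k$ roots. Together with (i), this forces an explicit triangle to contain at most one lattice point (Proposition \ref{prop-node}). For $n\geq4$ it follows that the roots of $F$ have constant moduli, which is easily ruled out.

\smallskip
(iii). For $n=2,3$ we are left with a compact Shimura curve over which the only degenerations are elliptic tails. The splitting of vector bundles on $\PP^1$ shows that the Higgs field has almost maximal rank, and this contradicts Miyaoka's inequality.

\smallskip
The comparison in (ii) is the main new point. Expansions of periods at a node go back to Fay \cite{Fay}, and were applied to hyperelliptic Shimura curves of genus three by Grushevsky and M\"oller \cite{GM}. At interior points, step (i) and the smoothness of the total space are found, for arbitrary curves, in \cite[\S3.1 and Lemma 3.1]{Ch}; we give a direct proof. Two ideas in (iii) come from \cite{LZ,CLZ}: viewing flat differentials as closed forms in the manner of Castelnuovo-de Franchis, and applying Miyaoka's inequality to the elliptic tails.

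\begin{remark}
For $n=2$ our proof uses only $g\geq6$, so Theorem \ref{thm-main} also holds for hyperelliptic curves of genus $6$ and $7$. It fails for those of genus $5$, where the hyperelliptic locus contains a Shimura curve generically \cite[Remark 6.4]{FP}.
\end{remark}

Section \ref{sec-red} contains the proof of Theorem \ref{thm-red}. In Section \ref{sec-excl} we deduce Theorem \ref{thm-curve} from two local propositions, which are proved in Section \ref{sec-local}.

\subsection*{Notations}
Let $C$ be a curve of type $(n,d)$. The map $x:C\to\PP^1$ is Galois with group $G\cong\Z/n\Z$. Its $d+1$ \emph{branch points} are $t_0=\infty$ and the \emph{roots} $t_1,\dots,t_d$ of $F$. Above a root $t_j$ lies a single point $p_j$. The eigenspaces of $G$ in $H^0(C,\omega_C)$ are
\begin{equation}\label{eq-h}
E_i=\Big\{P(x)\frac{dx}{y^i}~:~\deg P<h_i\Big\},\qquad h_i=\Big\lceil \frac{di}{n}\Big\rceil-1,\qquad 0<i<n.
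\end{equation}
We have $2g=(n-1)(d-1)+1-\gcd(n,d)$. Since $n\nmid d$, the condition $g\geq8$ gives
\begin{equation}\label{eq-table}
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7,8,9&\geq10\\ \hline
d\geq&17&10&7&6&5&4&3
\end{array}
\end{equation}

\section{Shimura subvarieties and reduction to curves}\label{sec-red}

\subsection{The generic curve over a Shimura subvariety}\label{sec-generic}
Let $Z$ be a Shimura subvariety of positive dimension contained generically in $\TS$, with Shimura datum $(\mathbf G,X)$. It has a finite cover $B=\Gamma\backslash X^+$, where $\Gamma\subset\mathbf G^{\rm der}(\Q)$ is a neat congruence subgroup that is trivial modulo $3n$. Then $B$ is smooth and carries a principally polarized abelian scheme $A$ with constant $3n$-torsion. Put $K=\C(B)$. Over $\ol K$, the generic fiber $A_K$ becomes the Jacobian of a curve $C$ of type $(n,d)$.

\begin{lemma}\label{lem-descent}
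The curve $C$ has a model over $K$ with Jacobian $A_K$. On this model the action of $G$ and each of the branch points are defined over $K$.
\end{lemma}

\begin{proof}
By Serre's form of Torelli's theorem \cite{Se}, $C$ has a model over $K$ whose Jacobian is the twist of $A_K$ by a character $\epsilon:{\rm Gal}(\ol K/K)\to\{\pm1\}$, with $\epsilon$ trivial if $C$ is hyperelliptic. So each $\sigma\in{\rm Gal}(\ol K/K)$ acts on $\Jac(C)[3n]$ as the scalar $\epsilon(\sigma)$. The automorphisms of $C_{\ol K}$ act faithfully on this group, hence are defined over $K$. Since $p_a-p_b$ is $n$-torsion,
$$\sigma p_a-\sigma p_b\sim\epsilon(\sigma)(p_a-p_b),\qquad 1\leq a,b\leq d.$$
If $\epsilon(\sigma)=-1$, then $C$ is not hyperelliptic, so the linearly equivalent divisors $p_a+\sigma p_a$ are all equal. This is impossible as $d\geq3$. Thus $\epsilon$ is trivial. If now $\sigma p_a\neq p_a$, then for every $b\neq a$ the divisors $\sigma p_a+p_b$ and $p_a+\sigma p_b$ are distinct and linearly equivalent. Hence every such $p_b$ is the hyperelliptic conjugate of $\sigma p_a$, again contradicting $d\geq3$. So the roots are rational, and then so is the one remaining branch point.
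\end{proof}

\subsection{Proof of Theorem \ref{thm-red}}
Choose $Z$ as above of least positive dimension, and suppose $\dim Z\geq2$. Then $B$ has no proper Shimura subvariety of positive dimension. Indeed, the Hecke translates of such a subvariety would be dense in $B$ by real approximation, and one of them would contradict the minimality of $Z$. In particular $\mathbf G^{\rm ad}$ has no $\Q$-factor ${\rm PGL}_2$, since fixing a CM point in the complementary factor would give a Shimura curve. Consequently the boundary of the Baily-Borel compactification of $B$, a normal projective variety, has codimension at least two \cite{BB}.

As $C$ is not isotrivial, some cross-ratio of its branch points is a non-constant element of $K$. It must therefore have a pole along a prime divisor $D\subset B$. The Jacobian of $C$ has good reduction along $D$, so $C$ has stable reduction of compact type there \cite[Theorem 2.4]{DM}. The reduction is singular, because the branch points of a smooth family of $G$-curves stay distinct. Thus $D$ is a component of the locus where $A$ is a polarized product. This locus is the preimage of a finite union of Shimura subvarieties of $\Ag$, so $D$ is a Shimura subvariety of $B$, a contradiction. \qed

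\section{Exclusion of Shimura curves in the superelliptic locus}\label{sec-excl}

From now on we assume that the variety $B$ of \S\ref{sec-generic} is a curve. Let $\ol B$ be its smooth compactification. The points of $\ol B\setminus B$ are the \emph{cusps}.

\subsection{The family of stable curves over a Shimura curve}\label{sec-family}
By Lemma \ref{lem-descent} and \cite[Theorem 2.4]{DM}, the curve $C$ extends to a family $f:S\to B$ of stable curves of compact type. Let $E=f_*\omega_{S/B}$ be its Hodge bundle, $\nabla$ the Gauss-Manin connection, and $\theta:E\to E^\vee\otimes\Omega^1_B$ the Higgs field.

We use the standard description of the variation of Hodge structure on a Shimura curve \cite{Sa,VZ}. Over the upper half plane $X^+$, with coordinate $\tau$, the real cohomology is $(\R^2\otimes U)\oplus U'$. The monodromy acts through ${\rm SL}_2(\R)$ on $\R^2$ and through a compact group on $U$ and $U'$. With $r=\dim U\geq1$, the bundle $E$ has a frame
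\begin{equation}\label{eq-frame}
a_1+\tau b_1,~\dots,~a_r+\tau b_r,~c_1,~\dots,~c_{g-r}.
\end{equation}
Here $a_j,b_j$ is the product of the standard basis of $\R^2$ with a basis of $U$, and the $c_j\in U'\otimes\C$ are constant. This has three consequences.

\begin{itemize}
\item[(P1)] The Higgs field has rank $r$ everywhere, and its kernel is locally spanned by flat sections. Hence $\deg E=r\,(g(B)-1)$ if $B$ is compact.
\item[(P2)] At a point $\tau_0$ of $B$, take the coordinate $q=(\tau-\tau_0)/(\tau-\bar\tau_0)$. Every $\omega_0\in E|_{q=0}$ extends to a local section of $E$ with cohomology class $\omega_0+q\beta$, where $\beta$ is a flat class of type $(0,1)$ at $q=0$. Indeed, $a_j+\tau b_j$ is proportional to $(a_j+\tau_0b_j)-q(a_j+\bar\tau_0b_j)$.
\item[(P3)] At a cusp, normalize $\tau$ so that $q=e^{2\pi\sqrt{-1}\tau}$ is a local coordinate. The local monodromy is unipotent, so it is trivial on $U$ and $U'$. Up to sign, its logarithm $N$ sends $a_j$ to $b_j$ and kills $b_j$ and $U'$. Thus $N$ has rank $r$, and the sections \eqref{eq-frame} satisfy $\nabla_{\partial/\partial\tau}\,\omega=N\omega$. They form a frame of the canonical extension of $E$, which is the Hodge bundle of a nodal model.
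\end{itemize}

Next we describe the singular fibers. The line with its $d+1$ branch points extends to a family $Y\to\ol B$ of stable pointed rational curves. A node of a fiber $Y_z$ has \emph{type $k$} if its \emph{inner} side, the one not containing $t_0$, carries $k$ roots. Then $2\leq k\leq d-1$.

After a ramified base change near $z$, the normalization of $Y$ in the function field of $C$ is a family of nodal curves, whose central fiber $C_0$ is an admissible cover of $Y_z$ \cite[\S4]{HM}. A node of type $k$ gives a decomposition
$$C_0=C'\cup C''$$
into the preimages of its inner and outer sides. Each is connected, because it contains some $p_j$, and they meet in $\gcd(n,k)$ points.

If $z\in B$, then $C_0$ is of compact type, so $\gcd(n,k)=1$ for every node. On each component of $Y_z$ the cover is then branched at three or more points, at least two of them totally ramified. So the preimage of the component is irreducible of positive genus. Hence $C_0$ is stable and equals $f^{-1}(z)$, and no base change is needed at $z$.

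For $2\leq k\leq d-1$, define
\begin{equation}\label{eq-nu}
\begin{aligned}
\nu(k)&=\#\big\{(i,j)\in\Z^2~:~0<j<k,\quad ki<nj<di\big\}\\
&=\sum_{i=1}^{n-1}\Big(\min(h_i,k-1)-\Big\lfloor\frac{ki}{n}\Big\rfloor\Big).
\end{aligned}
\end{equation}
The next two propositions do not need $g\geq8$. They are proved in Section \ref{sec-local}.

\begin{proposition}\label{prop-node}
Suppose that $Y_z$ has a node of type $k$.

{\rm(i)} If $z$ is a cusp, then $\nu(k)=0$.

{\rm(ii)} If $z\in B$, then $\gcd(n,k)=1$ and $\nu(k)\leq1$. If $\nu(k)=1$, the surface $S$ is smooth at the point above the node.
\end{proposition}

The Higgs field is the direct sum of maps $\theta_i:E_i\to E_{n-i}^\vee\otimes\Omega^1_B$. Let $r_i$ be the rank of $\theta_i$. Then $r=\sum r_i$, and $r_i=r_{n-i}$ since $\theta$ is symmetric.

\begin{proposition}\label{prop-flat}
{\rm(i)} If $n\nmid di$ and $r_i<h_{n-i}$, then $r_i\geq h_i-1$.

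{\rm(ii)} If $n\geq3$ and $d\geq4$, some cross-ratio of the roots $t_1,\dots,t_d$ is non-constant.
\end{proposition}

To apply Proposition \ref{prop-node} we need a few lattice points.

\begin{lemma}\label{lem-count}
{\rm(i)} If $\gcd(n,k)=1$, then $\nu(k)\geq1$.

{\rm(ii)} Let $n\geq3$ and $g\geq8$, and suppose that $k=2$ or $k\leq d-2$. Then $\nu(k)\geq1$. If moreover $\gcd(n,k)=1$ and $(n,k)\neq(3,2)$, then $\nu(k)\geq2$.
\end{lemma}

\begin{proof}
Suppose $\gcd(n,k)=1$, and let $c$ be an integer with $0<c<\min(n,k)$ and $c\leq d-k$. Solve $nj=ki+c$ with $0<j<k$. Then $i\geq1$ and $nj\leq di$. Equality would force $i=1$ and $n\mid d$, so $(i,j)$ is counted by $\nu(k)$. Taking $c=1$ proves (i). Taking $c=1,2$ proves the last assertion of (ii) when $3\leq k\leq d-2$.

Now let $3\leq k\leq d-2$ be arbitrary. If $k>n$, take $i=n-1$ and $j=\lfloor ki/n\rfloor+1$. This pair is counted because $ki/n<k-1$ and $(d-k)i/n>1$. If $k\leq n$, take $j=k-1$. The interval $nj/d<i<nj/k$ has length
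$$\frac nk\cdot\frac{(k-1)(d-k)}d\geq\frac nk\cdot\frac{2(d-3)}d>1,$$
so it contains an integer. The last inequality is clear for $d\geq7$, and follows from \eqref{eq-table} for $d=5,6$.

Finally, $\nu(2)$ counts the integers $i$ with $n/d<i<n/2$. For $n=3,4$ we may take $i=1$. For $n\geq5$, \eqref{eq-table} gives $n/d<(n-3)/2$. So there is at least one such integer, and there are at least two if $n$ is odd.
\end{proof}

\subsection{Non-existence of Shimura curves for $n\geq4$}
By Proposition \ref{prop-node} and Lemma \ref{lem-count}(ii), no fiber of $Y$ has a node of type $k$ with $k=2$ or $k\leq d-2$. If $d=3$, all fibers of $Y$ are therefore smooth. The cross-ratio of the four branch points has no pole on $\ol B$, so $C$ is isotrivial, which is absurd.

If $d\geq4$, every node has type $d-1$: it separates $t_0$ and a single root from the other roots. After forgetting $t_0$, all fibers become smooth. So the cross-ratios of the roots have no poles on $\ol B$ and are constant, contrary to Proposition \ref{prop-flat}(ii).

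\subsection{Non-existence of Shimura curves for $n=2,3$}
For $n=2$ we have $d=2g+1$, and we use only $g\geq6$. For $n=3$ we have $d=g+1\geq10$ and $h_2>h_1=\lfloor d/3\rfloor$. Proposition \ref{prop-flat}(i), with $i=n-1$, gives
\begin{equation}\label{eq-rank}
r\geq g-1\quad\text{if }n=2,\qquad\qquad r=2\lfloor d/3\rfloor\geq\tfrac23(g-1)\quad\text{if }n=3.
\end{equation}
We also note that \eqref{eq-nu} reads
\begin{equation}\label{eq-nu2}
\nu(k)=\big\lceil\tfrac12\min(k,\,d+1-k)\big\rceil-1\qquad\text{if }n=2.
\end{equation}

\medskip
{\bf Case (I): $B$ has a cusp $z$.}
Every node of $Y_z$ has $\nu(k)=0$. There is at least one node, since $N\neq0$.

If $n=3$, Lemma \ref{lem-count}(ii) leaves only the type $d-1$, and a fiber has at most one node of this type. So $C_0$ consists of two smooth components meeting in at most three points. The rank $r$ of $N$ is the first Betti number of the dual graph, so $r\leq2$. This contradicts \eqref{eq-rank}.

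Let $n=2$. By \eqref{eq-nu2}, each node of $Y_z$ cuts off exactly two branch points. Choose a coordinate $x$ adapted to the central component of $Y_z$, in which all $2g+2$ branch points have finite limits at $q=0$. The only collisions are those of pairs
$$z_a(q)\pm\eta_a(q),\qquad \eta_a(0)=0,\qquad 1\leq a\leq s\leq g+1,$$
and the $z_a(0)$ are distinct. Number the pairs so that $\eta_1$ has the least order of vanishing. Let $\gamma_a$ be the vanishing cycle around the $a$-th pair. For $\deg P<g$,
$$I_a(P):=\int_{\gamma_a}P\,\frac{dx}y=\int_0^\pi(Pf_a)(z_a+\eta_a\cos\varphi)\,d\varphi,$$
where $f_a(x,q)$ is holomorphic and non-zero near $(z_a(0),0)$. By (P3) and the Picard-Lefschetz formula, the Higgs field is, up to a non-zero factor, the bilinear form
$$\Theta(P,Q)=\sum_a m_aI_a(P)I_a(Q)$$
with constants $m_a>0$. The Higgs field is also obtained by evaluating the Kodaira-Spencer class on $PQ\,dx^2/y^2$. Hence $\Theta(P,Q)$ depends only on the product $PQ$.

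We test this by a second difference, in the spirit of the second Gaussian map \cite{CPT}. Write $\prod_{a\geq2}(x-z_a)=PQ$ with $P,Q$ monic of degree at most $\lceil g/2\rceil\leq g-3$. Since $\int_0^\pi\!\int_0^\pi(\cos\varphi-\cos\psi)^2d\varphi\,d\psi=\pi^2$, we get, as $q\to0$,
$$\begin{aligned}
0&=\Theta(x^2P,Q)-2\Theta(xP,xQ)+\Theta(P,x^2Q)\\
&=\pi^2\sum_am_a\eta_a^2\big((PQf_a^2)(z_a)+o(1)\big).
\end{aligned}$$
After division by $\eta_1^2$, the term $a=1$ has a non-zero limit and all other terms tend to zero. This is a contradiction.

\medskip
{\bf Case (II): $B$ is compact.}
Put $l=3$ if $n=2$, and $l=2$ if $n=3$. By Proposition \ref{prop-node}(ii), Lemma \ref{lem-count} and \eqref{eq-nu2}, the surface $S$ is smooth, and the smaller side of every node of a fiber of $Y$ carries exactly $l$ branch points. This side is therefore a single component, and its preimage is a smooth elliptic curve of self-intersection $-1$. These curves are pairwise disjoint. Their number $\delta$ is the total number of nodes in the fibers of $f$.

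We compute $\lambda=\deg E$ as in \cite[\S4]{CH}. Let $D_0,\dots,D_d$ be the marked sections of $Y=S/G$. Each node of a fiber of $Y$ has local equation $uw=q^n$, so $\omega_{Y/B}^2=-n\delta$. For $a\neq b$, the number $-D_a^2-D_b^2$ is $n$ times the number of nodes separating $D_a$ from $D_b$. Summing over all pairs and using adjunction,
$$\sum_a\omega_{Y/B}\cdot D_a=-\sum_aD_a^2=\frac{l(d+1-l)}{d}\,n\delta.$$
All the $D_a$ are totally ramified, so $\omega_{S/B}$ is the pullback of $\omega_{Y/B}+\frac{n-1}n\sum D_a$. Noether's formula then gives
\begin{equation}\label{eq-lambda}
12\lambda=\omega_{S/B}^2+\delta=(n^2-1)\frac{(l-1)(d-l)}{d}\,\delta.
\end{equation}

Miyaoka's inequality \cite{Mi} states that $K_S^2-D^2\leq3c_2(S)$ whenever $D$ is a disjoint union of smooth elliptic curves on a minimal surface $S$ of general type. It applies to our $S$ because $g(B)\geq2$. Take for $D$ the union of the $\delta$ elliptic curves above, and substitute
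$$K_S^2=12\lambda-\delta+8(g-1)(g(B)-1),\qquad c_2(S)=\delta+4(g-1)(g(B)-1).$$
Since $\lambda=r(g(B)-1)$ by (P1), we obtain
$$12\leq\frac{3\delta}{\lambda}+\frac{4(g-1)}r.$$
By \eqref{eq-lambda} and \eqref{eq-rank}, the right-hand side is at most
$$\frac{6d}{d-3}+4\quad\text{if }n=2,\qquad\qquad\frac{9d}{2(d-2)}+6\quad\text{if }n=3.$$
The first number is less than $12$ for $d\geq13$, and the second for $d\geq10$. This contradiction proves Theorem \ref{thm-curve}, and with it Theorem \ref{thm-main}. \qed

\section{Differentials in a family of superelliptic curves}\label{sec-local}

It remains to prove Propositions \ref{prop-node} and \ref{prop-flat}.

\subsection{Exact differentials around a cluster of roots}
Fix a node of type $k$ in $Y_z$ and a local coordinate $q$ at $z$. Let $C_q$ be the fiber over $q$, and write $C_0=C'\cup C''$ as in \S\ref{sec-family}. Translate $x$ by an inner root and rescale it by a suitable power of $|q|$, so that the $k$ inner roots tend to $0$ and the other roots tend to $\infty$ as $q\to0$. For small $q\neq0$, let $\Sigma_q\subset C_q$ be the preimage of the disc $|x|\leq1$. This is the part of $C_q$ that specializes to $C'$. Put
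$$H_q=\big\{\omega\in H^0(C_q,\omega_{C_q})~:~\omega\text{ is exact on }\Sigma_q\big\}.$$

The connected surface $\Sigma_q$ has Euler characteristic $n-k(n-1)$ and $\gcd(n,k)$ boundary circles. So the arithmetic genus $g''$ of $C''$ satisfies
\begin{equation}\label{eq-genus}
g-g''=\frac{(n-1)(k-1)+\gcd(n,k)-1}{2}=\sum_{i=1}^{n-1}\Big\lfloor\frac{ki}n\Big\rfloor.
\end{equation}

\begin{lemma}\label{lem-exact}
For all small $q\neq0$ we have $\dim H_q\leq g''-\nu(k)$.
\end{lemma}

\begin{proof}
We claim that no non-zero form $P\,dx/y^i$ with $0<i<n$ and $\deg P\leq k-2$ is exact on $\Sigma_q$. Put $\mu=i/n$. Up to a constant factor, $F=F_1F_2$, where $F_1$ is the monic polynomial of the inner roots and $F_2(0)=1$. As $q\to0$, we have $F_1\to x^k$ and $F_2\to1$.

Suppose that $P\,dx/y^i=dv$ on $\Sigma_q$. We may take $v$ in the same eigenspace of $G$. Then $vy^i$ is a holomorphic function of $x$ vanishing at the inner roots. So $v=F_1^{1-\mu}\phi(x)$ with $\phi$ holomorphic near the closed unit disc, and
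$$PF_2^{-\mu}=F_1\phi'+(1-\mu)F_1'\phi.$$
In the submultiplicative norm $\|\sum c_jx^j\|=\sum|c_j|$, this gives
$$\big\|P-x^{k-1}\big(x\phi'+k(1-\mu)\phi\big)\big\|\leq\varepsilon(q)\big(\|P\|+\|\phi'\|+\|\phi\|\big),$$
where $\varepsilon(q)\to0$ independently of $P$ and $\phi$. Since $\deg P\leq k-2$, the left-hand side equals $\|P\|+\|\phi'\|+k(1-\mu)\|\phi\|$. For small $q$ this forces $P=0$, as claimed.

The space $H_q$ is the direct sum of the spaces $H_q\cap E_i$. By the claim, $H_q\cap E_i$ has codimension at least $\min(h_i,k-1)$ in $E_i$. Hence
$$\dim H_q\leq g-\sum_{i=1}^{n-1}\min(h_i,k-1)=g''-\nu(k)$$
by \eqref{eq-nu} and \eqref{eq-genus}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-node}}
The sections of $\omega_{C_0}$ that vanish on $C'$ form the space $H^0(C'',\omega_{C''})$, of dimension $g''$. Extend each such section $\omega_0$ to a local section $\omega$ of the Hodge bundle. At a cusp we use a constant linear combination of the frame \eqref{eq-frame}, and at a point of $B$ we use the extension in (P2). In both cases $\omega_0\mapsto\omega|_{C_q}$ is linear and injective for small $q$. Near $C'\setminus C''$, the section $\omega$ of the relative dualizing sheaf is divisible by the parameter of the base.

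\smallskip
(i). Let $z$ be a cusp, and let $t$ be the root of $q$ over which the nodal model is defined. A cycle in $\Sigma_q$ can be kept away from the nodes $C'\cap C''$. The period of $\omega/t$ over it is then $O(|\log t|)$ as $t\to0$ along a ray, so the period of $\omega$ tends to zero. But by \eqref{eq-frame} this period is an affine function of $\tau$, so it vanishes identically. Thus $\dim H_q\geq g''$, and Lemma \ref{lem-exact} gives $\nu(k)=0$.

\smallskip
(ii). Let $z\in B$. We saw in \S\ref{sec-family} that $\gcd(n,k)=1$, so $C'\cap C''$ is a single point $p$. Near $p$ the surface $S$ has an equation $uw=q^m$ with $m\geq1$, where $u$ is a coordinate on $C'$ and $w$ is one on $C''$. We can write
$$\omega=\big(w^e\phi_1(w)+q\,\phi_2(u,w,q)\big)\frac{du}u$$
with $\phi_1,\phi_2$ holomorphic and $e=1$. If $\omega_0$ vanishes at $p$ as a differential on $C''$, we can take $e=2$.

Suppose that $me\geq2$. Then $w^e/q=q^{me-1}u^{-e}$ vanishes along $C'\setminus\{p\}$, so $\eta=(\omega/q)|_{C'}$ has at most a simple pole at $p$. Since $C'$ is of compact type, the residue theorem shows that $\eta$ is holomorphic on every component of $C'$. On the other hand, the class of $\omega$ is $\omega_0+q\beta$ and $\omega_0$ vanishes on $C'$, so the class of $\eta$ in $H^1(C',\C)$ is $\beta|_{C'}$. This class is of type $(1,0)$ and of type $(0,1)$, hence zero. As $H^1(\Sigma_q,\C)\cong H^1(C',\C)$, we conclude that $\omega|_{C_q}\in H_q$.

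Thus $\dim H_q\geq g''-1$ in all cases, and $\dim H_q\geq g''$ if $m\geq2$. By Lemma \ref{lem-exact} we have $\nu(k)\leq1$, and $\nu(k)=1$ forces $m=1$. \qed

\subsection{Proof of Proposition \ref{prop-flat}}
Restrict $S$ to a small disc $T\subset B$, with coordinate $s$, over which the fibers $C_s$ are smooth. Let $\pi:S\to\PP^1\times T$ be the quotient by $G$. Fix $i$ with $n\nmid di$, and let $W_s$ be the $i$-th eigensheaf of $\pi_*(\Omega^1_S|_{C_s})$. It is a vector bundle of rank two on $\PP^1$. The Higgs field is the connecting map of
$$0\to\OO_{C_s}\to\Omega^1_S|_{C_s}\to\omega_{C_s}\to0,$$
and $G$ acts trivially on $H^0(\OO_{C_s})$ and $H^1(\omega_{C_s})$. Therefore
\begin{equation}\label{eq-W}
H^0(W_s)=\ker\theta_i,\qquad H^1(W_s)=\operatorname{coker}\theta_i,\qquad\deg W_s=h_i-h_{n-i}-2.
\end{equation}
By (P1), $\ker\theta_i$ has a basis of flat sections $\omega_0,\dots,\omega_m$, where $m=h_i-r_i-1$. Their periods are constant, so the differentials
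$$\alpha_a=d\int_{p_1}\omega_a$$
of their fiberwise abelian integrals are single-valued closed holomorphic $1$-forms on the surface $S$. They lie in the $i$-th eigenspace because $G$ fixes $p_1$. They give a basis of $H^0(W_s)$ for every $s$.

By a \emph{coordinate} we now mean a M\"obius transform $u$ of $x$ that depends holomorphically on $s$. Both parts of the proposition follow from this observation:
\begin{equation}\label{eq-obs}
\text{if $m\geq0$, there is no coordinate $u$ with $\alpha_0\wedge du=0$.}
\end{equation}
Indeed, suppose $\alpha_0=\phi\,du$. Since $\alpha_0$ is closed, the rational $n$-differential $\phi^n\,du^n$ on the $u$-line is independent of $s$. On each fiber it has the form $P^n\,dx^n/F^i$. As $n\nmid di$, the points where its order is not divisible by $n$ are exactly the $d+1$ branch points. These would be constant in the coordinate $u$, and the family would be isotrivial.

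\smallskip
(i). Suppose that $r_i<h_{n-i}$ and $m\geq1$. Then $H^1(W_s)\neq0$, so Grothendieck's splitting theorem gives $W_s\cong\OO(m)\oplus\OO(m')$ with $m'\leq-2$. Hence the $\alpha_a$ are pointwise proportional, and
$$\Phi=(\alpha_0:\dots:\alpha_m):\PP^1\times T\to\PP^m$$
embeds each $\PP^1\times\{s\}$ as a rational normal curve. Since the $\alpha_a$ are closed, $d(\alpha_a/\alpha_0)\wedge\alpha_0=0$. So $\Phi$ has rank one, and the rational normal curve does not depend on $s$. Identifying it with $\PP^1$ turns $\Phi$ into a coordinate $u$ with $\alpha_0\wedge du=0$, contrary to \eqref{eq-obs}.

\smallskip
(ii). Let $j$ be the least integer with $dj>n$. If $d>n$ then $j=1$, and if $d<n$ then $dj/n<2$. In both cases $dj/n$ is not an integer and lies between $1$ and $d-2$. So $i=n-j$ satisfies
$$n\nmid di,\qquad h_i\geq2,\qquad h_{n-i}\geq1.$$
Suppose that the roots have constant cross-ratios. After shrinking $T$, there is a coordinate $u$ in which all branch points are finite and only $t_0$ depends on $s$. The $1$-forms
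$$Q(u)\,(u-t_0)^{di/n-h_i}\prod_{a=1}^d(u-t_a)^{-i/n}\,du,\qquad\deg Q\leq h_i-2,$$
lie in the $i$-th eigenspace. They are holomorphic on $S$, because the exponent at the moving point $t_0$ is positive. They generate a subsheaf $\OO(h_i-2)\subset W_s$. By \eqref{eq-W}, the quotient of $W_s$ by its saturation has degree at most $-h_{n-i}<0$. So $H^0(W_s)$ is non-zero and consists of multiples of $du$. This again contradicts \eqref{eq-obs}. \qed

\end{document}
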